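\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\subset}{\subseteq}

\title[Persistence of Hyperbolic Morse Sets]{Undecidability in the Persistent Homology of Hyperbolic Morse Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Persistent homology has been proposed as a means of validating Morse decompositions reconstructed from samples. We determine when this works for transitive expanding repellers. Under mesh refinement, the infinite bars count the \v Cech Betti numbers of the Morse set. In the plane, a bar which lasts from mesh $2^{-n}$ to mesh $2^{-Cn}$ is infinite. In every dimension $d\geq3$ there is a $C^1$-open set of maps for which the lengths of the finite bars in degree one outgrow every computable function, over every field. Moreover, in positive characteristic the vanishing of a Betti number is $\Pi^0_2$-complete for polynomial repellers in $\RR^6$, and at least as hard for hyperbolic basic sets of polynomial automorphisms of $\RR^{12}$. Hence no algorithm estimates these Betti numbers consistently, even from exact data.
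\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to find out whether the homology of a Morse set can be learned from samples of a dynamical system. Morse sets, in the sense of Conley \cite{Co78}, contain the recurrent part of the dynamics. They can be approximated by strongly connected components of finite digraphs \cite{KMV05}, and their Conley indices can be certified from a single combinatorial model \cite{BMMP20,TW26}. Their own topology is more delicate, because a combinatorial Morse set may have holes which disappear on a finer mesh. Dey, Juda, Kapela, Kubica, Lipi\'nski and Mrozek \cite{DJKKLM} defined the persistent homology of a sequence of combinatorial Morse decompositions and proposed it as a way to validate a reconstruction. The underlying principle is that a sufficiently long bar is a feature of the sampled system.

For compact sets of positive feature size this principle is a theorem \cite{CL07,CEH07}, and there is a version for self-maps \cite{EJM15}. Chaotic Morse sets are usually fractals, to which these theorems do not apply. For them one has convergence to \v Cech homology \cite{Ro99}, with no indication of how long a bar has to be. Some assumption is needed, since smooth systems can simulate Turing machines \cite{Mo91}. The natural one is uniform hyperbolicity. It makes the topology of the Morse set insensitive to perturbations, and it is the standard hypothesis under which invariant sets can be drawn efficiently \cite{Br05}.

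In this paper we settle the question for the simplest hyperbolic Morse sets, the transitive expanding repellers in $\RR^d$. We apply the construction of \cite{DJKKLM} to meshes of size $2^{-n}$, allowing noise of the order of the mesh. The number of infinite bars then equals the \v Cech Betti number (Theorem~\ref{thm:limit}), so validation means telling infinite bars from finite ones. For $d\leq2$ length is a valid test: there is a constant $C$ such that every bar containing $[n,Cn]$ is infinite (Theorem~\ref{thm:plane}). For $d\geq3$ no computable test exists. We construct a polynomial map such that, for it and for all $C^1$-close maps, over every field, the finite bars in degree one are longer than any computable function of the level at which they are observed (Theorem~\ref{thm:long} and Corollary~\ref{cor:novalid}).

One could give up certificates and ask only for estimates which are eventually correct. The halting problem itself can be solved in this weak sense. We prove that the Betti numbers of hyperbolic Morse sets are harder. Over $\ZZ/2$, or any field of positive characteristic, the condition $\check H^4(\Lambda)=0$ is $\Pi^0_2$-complete for polynomial repellers $\Lambda\subset\RR^6$ (Theorem~\ref{thm:betti}). Therefore no deterministic or randomized algorithm is a consistent estimator (Corollary~\ref{cor:estimator}). The same lower bound holds for basic sets of H\'enon-type automorphisms (Theorem~\ref{thm:henon}). We do not know whether this second result holds in characteristic zero or in dimensions $3$, $4$ and $5$.

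The closest earlier results known to us are the following. Dube \cite{Du93} and Jolivet and Kari \cite{JK14} found undecidable properties of self-affine sets. These depend on exact positions and are not stable under perturbation. Bartholdi and Mitrofanov \cite{BM20} proved that the order problem is undecidable in contracting self-similar groups, which are algebraic counterparts of expanding maps. Like them, we store counters in exponents of generators. Their problem concerns one given loop, whereas a cohomology class dies only when it vanishes on all loops, so we have to control every loop at once. Uncomputably deep topological features derived from unsolvable word problems appear in the work of Nabutovsky and Weinberger, see \cite{We05}. Our language of correspondences is that of Ishii and Smillie \cite{IS10} and Nekrashevych \cite{Ne14}.

The text is arranged as follows. Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:pers} we identify the infinite bars and treat the planar case. In Section~\ref{sec:corr} we turn topological models into polynomial maps. Section~\ref{sec:long} contains the construction of long finite bars and Section~\ref{sec:betti} the results on Betti numbers. Section~\ref{sec:ex} gives two small examples.

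\section{Preliminaries}
\label{sec:prelim}

This section fixes our terminology for barcodes, repellers and machines. Homology and cohomology have coefficients in a field $\FF$.

\subsection{Towers and barcodes}
A {\em tower} $V$ is a sequence of finite dimensional vector spaces $V_n$, $n\geq n_0$, with linear maps $V_{n+1}\to V_n$. It is a direct sum of interval modules \cite{CB15}. The intervals are its {\em bars}, and the rank of $V_l\to V_n$ is the number of bars containing $[n,l]$. The number of infinite bars is the dimension of the direct limit of the dual spaces $V_n^*$.

Let $\nu_V(n)$ be the number of infinite bars containing $n$. The {\em validation level} $s_V(n)$ is the least $l\geq n$ such that $V_l\to V_n$ has rank $\nu_V(n)$. Thus, a bar containing $n$ is infinite if and only if it contains $s_V(n)$. If $s_V(n)>n$, then some finite bar contains $[n,s_V(n)-1]$. The function $s_V$ is non-decreasing.

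Towers $V$ and $W$ are {\em linearly interleaved} if for some integer $C\geq1$ and all large $n$ there are maps $V_{Cn}\to W_n$ and $W_{Cn}\to V_n$ which commute with the maps of the towers and whose composites are maps of the towers. This is an equivalence relation.

\begin{lem}
\label{lem:interleave}
Linearly interleaved towers have the same number of infinite bars, and $s_W(n)\leq Cs_V(Cn)$ for large $n$.
\end{lem}
\begin{proof}
The direct limits of the duals are isomorphic, which gives the first claim. Let $l=s_V(Cn)$ and $j\geq l$. The image of $W_{Cl}$ in $W_n$ lies in the image of $V_l\to V_{Cn}\to W_n$. The latter equals the image of $V_{Cj}$, which lies in the image of $W_j$. Hence the images in $W_n$ do not decrease after level $Cl$.
\end{proof}

\subsection{Expanding systems}
Let $Q\subset\RR^d$ be a non-empty finite union of $d$-dimensional dyadic cubes and let $f$ be a $C^1$ map from a neighborhood of $Q$ to $\RR^d$. Put
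\[
 Q_n=Q_n(f):=\{x\mid f^i(x)\in Q\text{ for }0\leq i\leq n\},\qquad \Lambda:=\bigcap_n Q_n .
\]

\begin{defn}
The pair $(f,Q)$ is an {\em expanding system} if
\begin{itemize}
\item[(E1)] $Q_1\subset\inte Q$,
\item[(E2)] for some Riemannian metric near $Q$ we have $\|Df(x)u\|>\|u\|$ whenever $x\in Q_1$ and $u\neq0$,
\item[(E3)] the digraph on the components of $Q$, with an edge from $Y$ to $Y'$ if $f(Y)$ meets $Y'$, is strongly connected and has an edge.
\end{itemize}
It is {\em polynomial} if $f$ is a polynomial map with rational coefficients.
\end{defn}

The sets $\Lambda$ are the usual transitive expanding repellers. Given such a repeller, one obtains $Q$ as a cubical approximation of a small neighborhood in an adapted metric. By (E1) and (E2), the map $f:Q_1\to Q$ is a proper local homeomorphism, hence a finite covering. So is $f^n:Q_n\to Q$. Lifting a path by $f$ multiplies its length by at most a constant $\lambda<1$.

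\begin{prop}
\label{prop:basic}
Every component of $Q_n$ meets $\Lambda$, and $Q_n$ lies within distance $O(\lambda^n)$ of $\Lambda$. The preimages of any $y\in\Lambda$ under the positive iterates of $f|_\Lambda$ are dense in $\Lambda$.
\end{prop}
\begin{proof}
Taking preimages along walks in the digraph of (E3), we see that all $Q_n$ are non-empty, so $\Lambda\neq\emptyset$. In the same way, given $y\in\Lambda$, every component of $Q$ contains a point $y'\in\Lambda$ sent to $y$ by a positive iterate. For $x\in Q_n$, join $f^n(x)$ to such a $y'$ by a path in $Q$ of uniformly bounded length. Its lift by $f^n$ starting at $x$ has length $O(\lambda^n)$ and ends at a preimage of $y$ in $\Lambda$.
\end{proof}

In particular, $f(\Lambda)=\Lambda$ and $f|_\Lambda$ is transitive. Thus, $\Lambda$ is the invariant part of $Q$ and is its only Morse set.

\subsection{Conway maps}
A {\em Conway map} is given by a modulus $m$, a set $R\subset\{1,\dots,m\}$ and positive rationals $r_\rho$, $\rho\in R$, such that $r_\rho\rho$ and $r_\rho m$ are integers. It is the partial map of positive integers
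\[
 g(n):=r_\rho n\quad\text{if } n\equiv\rho \pmod m\text{ with }\rho\in R .
\]
We say that $g$ {\em halts at $n$ after $T$ steps} if $g^T(n)$ is defined and $g^{T+1}(n)$ is not. Every Fractran program defines a Conway map.

\begin{theorem}
\label{thm:conway}
\begin{itemize}
\item[(i)] {\em (Conway \cite{Co72,Co87})} For every partial computable function $h$ on $\NN$ there is a Conway map which halts at $2^i$ if and only if $h(i)$ is defined, and then does so after at least $h(i)$ steps.
\item[(ii)] {\em (Endrullis, Grabmayer, Hendriks \cite{EGH09})} The set of Fractran programs which halt at every positive integer is $\Pi^0_2$-complete.
\end{itemize}
\end{theorem}

Part (i) is Conway's step by step simulation of a register machine, with the registers stored as exponents of primes. The bound holds because the output register grows by at most one in each step. We recall that a $\Pi^0_2$ condition has the form $\forall n\,\exists l\;P(n,l)$ with $P$ decidable. The indicator of a $\Pi^0_2$-complete set is not a pointwise limit of a computable sequence of $\{0,1\}$-valued functions, since otherwise its complement would be $\Pi^0_2$ as well.

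\section{Persistence of Morse decompositions under mesh refinement}
\label{sec:pers}

Here we attach a barcode to samples of an expanding system $(f,Q)$, interpret its infinite bars and bound its finite bars in the plane. We write $L$ for a Lipschitz constant of $f|_Q$.

\subsection{Reconstructions from samples}
For $n$ large, let $K_n$ be the set of closed cells, of all dimensions, of the cubical grid of mesh $2^{-n}$ in $Q$. It is a finite topological space whose open sets are the upper sets of the face order. The map $\kappa_n:K_{n+1}\to K_n$ sending a cell to the smallest cell containing it is continuous.

\begin{defn}
A {\em reconstruction} of $(f,Q)$ is a sequence of multivalued maps $F_n:K_n\multimap K_n$ such that $\kappa_n\circ F_{n+1}\subset F_n\circ\kappa_n$ and, for some constants $0<\theta\leq\theta'$,
\[
 \dist(f(\sigma),\tau)\leq\theta2^{-n}\ \Rightarrow\ \tau\in F_n(\sigma)\ \Rightarrow\ \dist(f(\sigma),\tau)\leq\theta'2^{-n}.
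\]
\end{defn}

Empty values are allowed, because points may leave $Q$. Reconstructions arise from noisy samples as follows. Suppose that at level $n$ we have pairs $(x,y)$ with $x\in Q$ and $|y-f(x)|\leq2^{-n}$, and that every point of $Q$ is within $2^{-n}$ of some $x$. Put $\tau\in F_n(\sigma)$ if some pair satisfies $\dist(x,\sigma)\leq2^{-n}$ and $\dist(y,\tau)\leq(L+2)2^{-n}$ and if, except at the first level, $\kappa_{n-1}(\tau)\in F_{n-1}(\kappa_{n-1}(\sigma))$. This gives a reconstruction with $\theta=1$ and $\theta'=2L+3$. For a polynomial system, sampling at the grid points yields a computable reconstruction.

Let $\cM_n$ be the minimal Morse decomposition of $F_n$. It consists of those strongly connected components of the digraph of $F_n$ which contain a cycle. The map $\kappa_n$ sends each set in $\cM_{n+1}$ into a set in $\cM_n$. The persistence module of \cite[Section 5]{DJKKLM}, in degree $k$, is the tower
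\begin{equation}
\label{eq:tower}
 V^k_n:=\bigoplus_{M\in\cM_n}H_k(M).
\end{equation}

Let $|M|\subset Q$ be the union of the open cells of $M$. Under the natural map $|M|\to M$, the preimage of the minimal open neighborhood of $\sigma\in M$ is star-shaped with respect to the center of $\sigma$. By McCord's theorem \cite[Theorem 6]{Mc66} this map is a weak homotopy equivalence. Hence we may replace $M$ by $|M|$ in \eqref{eq:tower}, and the maps of the tower are then induced by inclusions.

\subsection{The infinite bars}

\begin{theorem}
\label{thm:limit}
For every reconstruction, the tower $V^k$ is linearly interleaved with the tower $H_k(Q_n)$. The number of its infinite bars is $\dim\check H^k(\Lambda)$.
\end{theorem}
\begin{proof}
For $\sigma\in K_n$ let $U_\sigma$ be the set of $x\in\Lambda$ with $\dist(x,\sigma)<\theta2^{-n}/(L+1)$. If $x\in U_\sigma$ and $f(x)\in U_\tau$, then $\tau\in F_n(\sigma)$. The sets $U_\sigma$ form an open cover of $\Lambda$. By transitivity, all cells with $U_\sigma\neq\emptyset$ belong to one Morse set $M_n^*$. Clearly $\kappa_n(M^*_{n+1})\subset M^*_n$. Proposition~\ref{prop:basic} shows that
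\begin{equation}
\label{eq:in1}
 Q_{Cn}\subset|M_n^*|
\end{equation}
for a suitable $C$ and all large $n$.

By (E1) and compactness there is an $\eta>0$ such that
\begin{equation}
\label{eq:eta}
 x\in Q,\ \dist(f(x),Q)\leq\eta\quad\Rightarrow\quad \bar B(x,\eta)\subset Q .
\end{equation}
Let $x\in|M|$ with $M\in\cM_n$. An infinite walk in $M$ gives points $x=x_0,x_1,\dots$ of $Q$ with $|f(x_i)-x_{i+1}|\leq C'2^{-n}$, where $C'$ does not depend on $n$. For large $n$ all balls $\bar B(x_i,\eta)$ lie in $Q$. By induction, $f^i(x)\in Q$ and $|f^i(x)-x_i|\leq C'2^{-n}(L+1)^i$ as long as the right hand side is at most $\eta$. After increasing $C$ we obtain
\begin{equation}
\label{eq:in2}
 |M|\subset Q_n\quad\text{for all } M\in\cM_{Cn}.
\end{equation}
The inclusions \eqref{eq:in1} and \eqref{eq:in2} induce the interleaving. Indeed, a Morse set of a finer level whose solid lies in $|M^*_n|$ is sent to $M^*_n$. The last claim follows from Lemma~\ref{lem:interleave} and the continuity of \v Cech cohomology.
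\end{proof}

\subsection{Validation in the plane}

\begin{theorem}
\label{thm:plane}
If $d\leq2$, then for every reconstruction there is a $C$ such that $s_{V^k}(n)\leq Cn$ for all $k$ and all large $n$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:limit} and Lemma~\ref{lem:interleave} it suffices to treat the towers $H_k(Q_n)$. In degree zero their maps are surjective by Proposition~\ref{prop:basic}, and in degrees $k\geq d$ they vanish. So let $d=2$ and $k=1$.

Choose a compact smooth surface $N\subset Q$ with $Q_1\subset\inte N$, and put $N_n:=\{x\in Q_n\mid f^n(x)\in N\}$. These are compact surfaces with $Q_{n+1}\subset\inte N_n$ and $N_n\subset Q_n$. The map $f^n:N_n\to N$ is a covering, and the preimage of $N_l$ is $N_{n+l}$. Let $\mathcal L_l$ be the set of free homotopy classes in $N$ of loops contained in $N_l$. We claim that the decreasing sequence $\mathcal L_l$ stabilizes.

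We work in one component of $N$ and call the finitely many components of its complement in the sphere {\em holes}. Let $S$ be a component of some $N_l$, $l\geq1$, inside it. The complementary discs of $S$ define a partition of the set of holes. Adding to $S$ the discs which contain no hole gives a surface $\hat S\subset N$ which carries the same classes of loops as $S$. It suffices to show that two components $S,S'$, of any levels, with the same partition carry the same classes. This is clear if there is only one block, because then $\hat S$ and $\hat S'$ are discs. Otherwise, note that distinct components are nested or disjoint. If $S'\subset\inte S$, then $\hat S$ is obtained from $\hat S'$ by attaching collars. If they are disjoint, then $S'$ lies in a complementary disc $D$ of $S$, and $S$ lies in a complementary disc $D'$ of $S'$. Since $D\cup D'$ is the sphere, the partition has exactly two blocks and the annulus $D\cap D'$ contains no hole. Then $\hat S$ and $\hat S'$ are parallel annuli in $N$. This proves the claim.

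Let $\mathcal L_l=\mathcal L_{l_0}$ for all $l\geq l_0$. If $\gamma$ is a loop in $N_{n+l_0}$, then $f^n\circ\gamma$ is homotopic in $N$ to a loop in $N_l$. Lifting the homotopy, we deform $\gamma$ in $N_n$ to a loop in $N_{n+l}$. Therefore the tower $H_1(N_n)$ has validation level at most $n+l_0$, and the tower $H_1(Q_n)$ has validation level at most $n+l_0+1$.
\end{proof}

\section{Correspondences and their realization}
\label{sec:corr}

The towers $H_k(Q_n)$ depend only on homotopy data. We now describe these data and show how to realize them by polynomial maps.

\subsection{Correspondences}
A {\em correspondence} is a pair of maps $\iota,\pi:X_1\to X_0$ of compact polyhedra in which $\pi$ is a finite covering. The components of $X_0$ are {\em states} and the components of $X_1$ are {\em transitions}. A transition $E$ leads from the state containing $\iota(E)$ to the state $\pi(E)$. The correspondence is {\em irreducible} if this digraph is strongly connected and has an edge. Put
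\[
 X_n:=\{(x_1,\dots,x_n)\in X_1^n\mid \pi(x_i)=\iota(x_{i+1})\text{ for } i<n\}.
\]
The map $\pi_n:X_n\to X_0$ given by $\pi(x_n)$ is a covering, and $X_{n+1}$ is its pullback by $\iota$. We set $\pi_0:=\id$. The map $\iota$ and the maps $X_{n+1}\to X_n$ which forget the last coordinate define towers $H_k(X_n)$.

If $\iota$ is an embedding, then $(x_1,\dots,x_n)\mapsto\iota(x_1)$ identifies $X_n$ with the domain of the $n$th iterate of $\pi\circ\iota^{-1}$, and the maps $X_{n+1}\to X_n$ become inclusions. In particular, the inclusion and $f:Q_1\to Q$ form a correspondence with $X_n=Q_n$.

\begin{lem}
\label{lem:homotopy}
Consider correspondences $\iota,\pi:X_1\to X_0$ and $\iota',\pi':X_1'\to X_0'$. Let $h_0:X_0\to X_0'$ be a homotopy equivalence and let $h_1:X_1\to X_1'$ satisfy $\pi'h_1=h_0\pi$ and be bijective on fibers. If $h_0\iota$ is homotopic to $\iota'h_1$, then the towers of the two correspondences are isomorphic.
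\end{lem}
\begin{proof}
We construct maps $h_n:X_n\to X_n'$ which cover $h_0$ and are bijective on the fibers of $\pi_n$. Such maps are homotopy equivalences. Given $h_n$, the composite $X_{n+1}\to X_n\to X_n'$ is a lift of $x\mapsto h_0\iota(x_{n+1})$. By the covering homotopy property it is homotopic to a lift $u$ of $x\mapsto\iota'h_1(x_{n+1})$. Put $h_{n+1}(x):=(u(x),h_1(x_{n+1}))$. This map covers $h_0$, is bijective on fibers and commutes with the forgetful maps up to homotopy.
\end{proof}

\subsection{Polynomial realization}

\begin{prop}
\label{prop:perturb}
Let $(f_0,Q)$ be an expanding system and fix a metric as in {\rm(E2)}. Let $\cU(f_0)$ be the set of $C^1$ maps $f$ such that $f_t:=(1-t)f_0+tf$ satisfies {\rm(E1)} and {\rm(E2)} in this metric for all $t\in[0,1]$. Then $\cU(f_0)$ is a $C^1$-open neighborhood of $f_0$. For $f\in\cU(f_0)$ the pair $(f,Q)$ is an expanding system, the coverings $Q_1(f)\to Q$ and $Q_1(f_0)\to Q$ are isomorphic, and so are the towers $H_k(Q_n(f))$ and $H_k(Q_n(f_0))$.
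\end{prop}
\begin{proof}
Openness follows from compactness. The map $(x,t)\mapsto(f_t(x),t)$ from $\{(x,t)\mid x\in Q_1(f_t)\}$ to $Q\times[0,1]$ is a proper local homeomorphism. Hence it is the product of a covering of $Q$ with $[0,1]$. This gives a homeomorphism $h_1:Q_1(f_0)\to Q_1(f)$ with $fh_1=f_0$ which is homotopic in $Q$ to the inclusion. Thus (E3) persists and Lemma~\ref{lem:homotopy} applies with $h_0=\id$.
\end{proof}

A {\em smooth model} in $\RR^d$ is a correspondence $j,\pi:N'\to N$, where $N\subset\RR^d$ is a compact smooth $d$-manifold with boundary and $j$ is a smooth embedding into $\inte N$. We require that $\|Dj\|<1$ for some Riemannian metric on $N$ and its pullback by $\pi$.

\begin{prop}
\label{prop:realize}
For every irreducible smooth model in $\RR^d$ there is a polynomial expanding system in $\RR^d$ whose towers are linearly interleaved with those of the model. If the model and its metric are semi-algebraic over $\QQ$, then such a system can be computed from them.
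\end{prop}
\begin{proof}
Let $f_0:=\pi\circ j^{-1}$ and let $N_n$ be the domain of $f_0^n$. Then $N_2\subset\inte N_1$. Choose a union of dyadic cubes $Q\subset\inte N_1$ with $N_2\subset\inte Q$ which has exactly one component in each component of $N_1$. We have $N_{n+2}\subset Q_n(f_0)\subset N_{n+1}$. This gives the interleaving and (E1), while (E2) is clear. If a transition $E$ ends in the state where $E'$ starts, then every point of $Q\cap j(E')$ has a preimage in $N_2\cap j(E)\subset Q$. This gives (E3). By the Weierstrass theorem, $\cU(f_0)$ contains a polynomial map $f$ with rational coefficients.

In the semi-algebraic case, the conditions on $Q$ and the condition $f\in\cU(f_0)$ are decidable by the Tarski--Seidenberg theorem. Hence $Q$ and $f$ are found by exhaustive search.
\end{proof}

\subsection{Graphs in three-dimensional space}
Let $\Gamma$ be the graph with one vertex $o$ and three oriented loops $t,a,b$ of length one. Coverings of $\Gamma$ carry the lifted length.

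\begin{prop}
\label{prop:graph}
There is an $\eta>0$ with the following property. If every state of a correspondence is a copy of $\Gamma$ and $\iota$ maps every edge of $X_1$ to a path of length at most $\eta$, then some smooth model in $\RR^3$ has the same digraph and isomorphic towers.
\end{prop}
\begin{proof}
Embed $\Gamma$ in $\RR^3$ with $o$ at the origin, so that it meets $\bar B(0,2)$ in six radial segments and the three remaining arcs continue them smoothly and have length at least one. Let $C_0$ be a Lipschitz constant of the embedding. Let $U$ be the union of the unit ball and of thin round tubes about the loops, and let $N\subset\inte U$ be a smooth regular neighborhood of $\Gamma$. We use disjoint translates of this picture for the states. Let $N'\subset U'$ be the coverings of $N\subset U$ induced by $\pi$, with the Euclidean metric pulled back.

For the vertices $y$ of $X_1$ choose distinct points $p_y$ close to $\iota(y)$. For each edge from $y$ to $y'$ choose a smooth arc in $\inte N$ from $p_y$ to $p_{y'}$, of length at most $2C_0\eta$, which follows closely the image of the edge. We make it straight near its ends, in the directions of the corresponding radial segments. By general position in $\RR^3$, the arcs form an embedded graph.

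For a small $\delta>0$ put $j(x):=p_y+\delta x$ on the copy of $U\cap\bar B(0,2)$ at $y$. The rest of $U'$ consists of tubes. Map the core of each tube diffeomorphically onto the remaining part of its arc, with speed at most $4C_0\eta$, and map normal discs to normal discs by similarities of ratio $\delta$. This can be done so that $j$ is smooth at both ends, because the maps prescribed there preserve orientation and $SO(2)$ is connected. The rotations can be chosen with derivatives bounded independently of $\delta$. For small $\delta$ the map $j$ is an embedding into $\inte N$, and $\|Dj\|\leq C_1\eta+O(\delta)$, where $C_1$ depends only on $U$. So any $\eta<1/C_1$ gives a smooth model $j,\pi:N'\to N$. The restriction of $j$ to $X_1$ is homotopic to $\iota$. Hence Lemma~\ref{lem:homotopy} applies to a deformation retraction $N\to X_0$ and its lift.
\end{proof}

\section{Long finite bars in dimension three}
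\label{sec:long}

Given a Conway map $g$ with modulus $m$, we build a correspondence of graphs with cohomology classes which live exactly as long as the orbits of $g$. The current value of the orbit is stored as the winding number of a path between two marked points.

\subsection{Gates}
Let $\alpha,\beta\in\Gamma$ be the midpoints of $a$ and $b$. A path $\gamma$ from $\alpha$ to $\beta$ becomes a loop in the circle $\Gamma/(a\cup b)$. We denote its degree by $w(\gamma)$. For positive integers $e,n$ let $\ell(e,n)$ be the loop $a^et^nb^et^{-n}$, where each of the four factors is run at constant speed in a quarter of the time.

Fix an integer $q>1$ with $q\equiv1\pmod{2m}$. Let $\rho\in\{1,\dots,m\}$ and let $r$ be a positive rational with $r\rho,rm\in\ZZ$. Put $\mu:=qr$. The {\em gate} $G(\rho,r)$ is the following graph with maps $\iota,\pi$ to $\Gamma$.
\begin{itemize}
\item[(1)] Start with the {\em main circle} $\RR/\mu m\ZZ$. Both maps send it to $t=\RR/\ZZ$, by $\pi(x)=x$ and $\iota(x)=x/\mu$.
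\item[(2)] Attach a copy of $\RR/q\ZZ$ by its origin at the point $0$ of the main circle. Both maps send it to $a$, by $\pi(x)=x$ and $\iota(x)=x/q$. Attach another copy at the point $\mu\rho$ and send it to $b$ in the same way. These two circles are {\em active}.
\item[(3)] At each of the other $2(q-1)$ vertices $y$ of the active circles attach a new circle, which covers $t$ under $\pi$ with degree $\mu m$. Under $\iota$ it runs at constant speed from $\iota(y)$ to $o$ along the shorter arc, then $m$ times around $t$, and then back to $\iota(y)$ along the same arc.
\item[(4)] At each vertex which has no edge over $a$, attach a loop covering $a$ once. Do the same for $b$. The map $\iota$ is constant on these loops.
\end{itemize}
By construction $\pi$ is a covering. Since $\mu m\geq q$, the map $\iota$ sends each edge to a path of length at most $(m+1)/q$.

\begin{lem}
\label{lem:gate}
\begin{itemize}
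\item[(i)] Let $\gamma$ be a path in $G(\rho,r)$ such that $\iota\gamma$ runs from $\alpha$ to $\beta$. Then $\pi\gamma$ runs from $\alpha$ to $\beta$, and
\[
 w(\iota\gamma)\equiv\rho\pmod m,\qquad w(\pi\gamma)=qr\,w(\iota\gamma).
\]
\item[(ii)] If $n\equiv\rho\pmod m$, then for every $e$ there is a loop $\gamma$ in $G(\rho,r)$ with $\iota\gamma=\ell(e,n)$ and $\pi\gamma=\ell(qe,qrn)$.
\end{itemize}
\end{lem}
\begin{proof}
Since $q$ is odd, the arcs in (3) avoid $\alpha$ and $\beta$. Thus the only preimages of $\alpha$ and $\beta$ under $\iota$ are the points $q/2$ of the two active circles, and $\pi$ sends them to $\alpha$ and $\beta$. Join these points along the active circles and the segment $[0,\mu\rho]$ of the main circle. For this path the pair $(w(\iota\gamma),w(\pi\gamma))$ equals $(\rho,\mu\rho)$. Any other path with the same ends differs from it by a cycle. The circles in (1)--(4) generate the integral homology of the gate, because each is attached at a single point. Those in (1) and (3) contribute $(m,\mu m)$ and the others contribute $(0,0)$. This proves (i).

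For (ii), start at $0$ and go $e$ times around the first active circle. Move along the main circle by $\mu n$, which is congruent to $\mu\rho$ modulo $\mu m$. Go $e$ times around the second active circle and return.
\end{proof}

\subsection{The probe}
Let $P$ be the covering of $\Gamma$ with vertex set $\ZZ/m\times\{0,1\}$ and the following monodromy. The loop $t$ adds one to the first coordinate. The loop $a$ exchanges $(0,0)$ and $(0,1)$, the loop $b$ exchanges $(1,0)$ and $(1,1)$, and they fix all other vertices. The coboundary of the second coordinate is a sum $\xi_a+\xi_b$, where $\xi_a$ is supported on the two exchanging edges over $a$, and $\xi_b$ on the two exchanging edges over $b$. Put
\[
 \xi:=[\xi_a]=-[\xi_b]\in H^1(P).
\]
The loop $\ell(1,1)$ lifts at $(0,0)$ to a loop on which $\xi$ equals $1$. On the other hand, a loop on which $\xi$ is non-zero passes through the midpoint of an edge in the support of $\xi_a$ and through the midpoint of an edge in the support of $\xi_b$. The part of the loop between these points projects to a path from $\alpha$ to $\beta$ with $w\equiv1\pmod m$.

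\subsection{The correspondence of a Conway map}
Take two states $\Gamma_0,\Gamma_1$, both copies of $\Gamma$, and the following transitions:
\begin{itemize}
\item[-] {\em loading} gates $G(\rho,2)$ from $\Gamma_0$ to $\Gamma_0$, for $1\leq\rho\leq m$,
\item[-] {\em starting} gates $G(\rho,1)$ from $\Gamma_0$ to $\Gamma_1$, for $1\leq\rho\leq m$,
\item[-] {\em running} gates $G(\rho,r_\rho)$ from $\Gamma_1$ to $\Gamma_1$, for $\rho\in R$,
\item[-] the probe $P$ from $\Gamma_1$ to $\Gamma_0$, on which $\iota$ is constant.
\end{itemize}
This correspondence is irreducible. Let $Y_i\subset X_{i+2}$ be the open and closed set where $x_1\in P$, the next $i$ coordinates lie in loading gates, and the last one lies in a starting gate. Let $\xi_i\in H^1(X_{i+2})$ be the pullback of $\xi$ by $x_1$ on $Y_i$, extended by zero.

\begin{prop}
\label{prop:life}
The pullback of $\xi_i$ to $X_{i+2+T}$ is non-zero if and only if $g^T(2^i)$ is defined.
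\end{prop}
\begin{proof}
Put $l:=i+2+T$. Suppose that the pullback is non-zero on a loop $(\gamma_1,\dots,\gamma_l)$. This loop lies over $Y_i$ and $\xi(\gamma_1)\neq0$. Restrict all $\gamma_j$ to a parameter arc on which $\pi\gamma_1$ runs from $\alpha$ to $\beta$ with $w_1:=w(\pi\gamma_1)\equiv1\pmod m$. We proceed by induction on $j\geq2$. The path $\iota\gamma_j=\pi\gamma_{j-1}$ runs from $\alpha$ to $\beta$, so $\gamma_j$ does not lie in the probe. Hence it lies in a gate $G(\rho_j,r_j)$. By Lemma~\ref{lem:gate}(i), the path $\pi\gamma_j$ runs from $\alpha$ to $\beta$, we have $w_{j-1}\equiv\rho_j$, and $w_j:=w(\pi\gamma_j)=qr_jw_{j-1}$.

Put $n_1:=1$ and $n_j:=r_jn_{j-1}$, so that $w_j=q^{j-1}w_1n_j$. If $n_{j-1}$ is an integer, then $n_{j-1}\equiv w_{j-1}\equiv\rho_j\pmod m$, and so $n_j$ is an integer too. By the definition of $Y_i$ we have $n_{i+2}=2^i$. All later gates are running gates, so $n_j=g(n_{j-1})$ for $j>i+2$. Thus $g^T(2^i)$ is defined.

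Conversely, let $n_1,\dots,n_l$ be the sequence $1,2,\dots,2^i,2^i,g(2^i),\dots,g^T(2^i)$. For $j\geq2$, Lemma~\ref{lem:gate}(ii) gives a loop $\gamma_j$ in the appropriate loading, starting or running gate with
\[
 \iota\gamma_j=\ell(q^{j-2},q^{j-2}n_{j-1}),\qquad \pi\gamma_j=\ell(q^{j-1},q^{j-1}n_j).
\]
Let $\gamma_1$ be the lift of $\ell(1,1)$ to $P$ at $(0,0)$. Then $(\gamma_1,\dots,\gamma_l)$ is a loop in $X_l$ on which the pullback of $\xi_i$ equals $1$.
\end{proof}

\begin{theorem}
\label{thm:long}
For every $d\geq3$ there are a set $Q\subset\RR^d$ and a $C^1$-open set $\cU$ of maps, containing a polynomial map with rational coefficients, such that for all $f\in\cU$ the pair $(f,Q)$ is an expanding system with the following property. For every field, every reconstruction and every computable function $\psi:\NN\to\NN$,
\[
 s_{V^1}(n)>\psi(n)\quad\text{for all sufficiently large } n .
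\]
In particular, for all large $n$ some finite bar contains $[n,n+\psi(n)]$.
\end{theorem}
\begin{proof}
Let $(\varphi_e)$ be a standard enumeration of the partial computable functions and put $h(2^e(2x+1)):=\varphi_e(x)$. Take $g$ from Theorem~\ref{thm:conway}(i), and form its correspondence with $q$ so large that Proposition~\ref{prop:graph} applies. Let $s$ be the validation level of the tower $H_1(X_n)$.

If $g$ halts at $2^i$ after $T$ steps, then by Proposition~\ref{prop:life} the rank of $H^1(X_{i+2})\to H^1(X_l)$ drops at $l=i+3+T$. Hence $s(i+2)>T\geq h(i)$. We may assume that $\psi$ is non-decreasing. Choose $e$ with $\varphi_e(x)=\psi(x^2)$. For large $n$, the number $i:=2^e(2\lceil\sqrt n\,\rceil+1)$ satisfies $i+2\leq n$. Therefore $s(n)\geq s(i+2)>\psi(n)$.

Propositions~\ref{prop:graph} and~\ref{prop:realize} give a polynomial expanding system $(f_0,Q)$ in $\RR^3$ whose tower is linearly interleaved with $H_1(X_n)$. For $d>3$ we take its product with the map $y\mapsto3y$ on $[-1,1]^{d-3}$, which does not change the towers. Let $\cU:=\cU(f_0)$. By Proposition~\ref{prop:perturb}, Theorem~\ref{thm:limit} and Lemma~\ref{lem:interleave}, every reconstruction of every $f\in\cU$ satisfies $s_{V^1}(n)\geq s(\lfloor n/C\rfloor)/C$ for some $C$ and all large $n$. Since $s$ eventually exceeds every computable function, so does $s_{V^1}$.
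\end{proof}

The obstruction is not limited to tests based on length.

\begin{cor}
\label{cor:novalid}
For any computable reconstruction of a map in $\cU$, the number $\nu_{V^1}(n)$ of infinite bars present at level $n$ is not a computable function of $n$.
\end{cor}
\begin{proof}
The ranks of the maps $V^1_l\to V^1_n$ can be computed over the prime field. Increasing $l$ until the rank equals $\nu_{V^1}(n)$ would compute $s_{V^1}(n)$.
\end{proof}

\section{Betti numbers of Morse sets}
\label{sec:betti}

So far we have followed selected classes. To control a Betti number we must follow all of them, including those which encode no legal computation. We do this with tori and $p$-adic matrices. Throughout this section $\FF$ has characteristic $p>0$.

\subsection{Bounded products of matrices}
For a non-zero rational matrix $A$, let $v(A)$ be the least $p$-adic valuation of its entries. A {\em matrix graph} is a finite digraph whose edges are labelled by elements of $GL_4(\ZZ[1/p])$. An infinite walk with labels $A_1,A_2,\dots$ is {\em bounded} if $\inf_jv(A_j\cdots A_1)>-\infty$. This property does not change when an initial segment is added or removed. Put
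\[
 Z:=\begin{pmatrix}1&0\\0&p\end{pmatrix},\qquad
 S:=\begin{pmatrix}1&1\\1&1+p\end{pmatrix}Z\begin{pmatrix}1&1\\1&1+p\end{pmatrix}^{-1}.
\]

\begin{lem}
\label{lem:tree}
For any integers $k_0,\dots,k_l$,
\[
 v(S^{k_l}ZS^{k_{l-1}}Z\cdots ZS^{k_0})=-\sum_{k_i\neq0}\bigl(1+\max(0,-k_i)\bigr).
\]
\end{lem}
\begin{proof}
We use the action of $GL_2(\QQ_p)$ on its Bruhat--Tits tree \cite[Chapter II]{Se80}. The distance from the standard vertex $z$ to $Wz$ is $v(\det W)-2v(W)$. The matrices $Z$ and $S$ are translations of length one. The axis of $Z$ contains $z$ and has ends $(1:0)$ and $(0:1)$. The axis of $S$ has ends $(1:1)$ and $(1:1+p)$. These two lines agree modulo $p$ but not modulo $p^2$, and they differ modulo $p$ from the first two. Hence the axes are disjoint and are joined by a single edge $zz'$.

For $k\neq0$, the geodesic from $z$ to $S^kz$ passes through $z'$ and $S^kz'$ and has length $|k|+2$. Its first edge is not on the axis of $Z$, and its last edge is not on the translate of that axis by $S^k$. Consequently, the path from $z$ to $Wz$ obtained by reading the product $W$ in the statement has no backtracking. Its length is $l+\sum_{k_i\neq0}(|k_i|+2)$, whereas $v(\det W)=l+\sum k_i$. The formula follows.
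\end{proof}

We use the exponent of $S$ as a counter. Multiplying by $Z$ asserts that the counter is zero, and every false assertion lowers the valuation for good. Separators of this kind are familiar from automata with a free group as memory, see \cite{Ka09}.

\begin{prop}
\label{prop:walk}
From a Conway map $g$ one can compute a matrix graph which has a bounded infinite walk if and only if $g$ fails to halt at some positive integer.
\end{prop}
\begin{proof}
The vertices are $*$, $\circ$ and the elements $\rho\in R$. The labels are block diagonal, and we list their two blocks:
\[
\begin{array}{lll}
 *\to\rho:\ (S^{-\rho},S^{r_\rho\rho}), & \rho\to\rho:\ (S^{-m},S^{r_\rho m}), & \rho\to\circ:\ (Z,I),\\[2pt]
 \circ\to\circ:\ (S,S^{-1}), & \circ\to *:\ (I,Z). &
\end{array}
\]
A walk from $*$ to its first return is determined by an $n$ in the domain of $g$ and by the number $n'\geq0$ of loops made at $\circ$. The product of its labels is $(S^{n'}ZS^{-n},\,ZS^{g(n)-n'})$.

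By Lemma~\ref{lem:tree}, a walk which eventually stays in one loop is unbounded. So a bounded walk returns to $*$ infinitely often and gives a sequence of pairs $(n_i,n_i')$. The exponents between consecutive factors $Z$ are $n_i'-n_{i+1}$ in the first block and $g(n_i)-n_i'$ in the second. By Lemma~\ref{lem:tree} only finitely many of them are non-zero. Thus $n_{i+1}=g(n_i)$ for all large $i$, and $g$ has an infinite orbit.

Conversely, given an infinite orbit $(n_i)$, take $n_i':=n_{i+1}$. In each block of each partial product, the exponent $k_0$ is at least $-n_1$, and all other exponents vanish except possibly the last one, which is non-negative. Hence the valuations are at least $-n_1-2$.
\end{proof}

\subsection{Correspondences of tori}

\begin{prop}
\label{prop:tori}
From a matrix graph one can compute a polynomial expanding system $(f,Q)$ in $\RR^6$ such that $\check H^4(\Lambda)\neq0$ if and only if the graph has a bounded infinite walk. Moreover, $f|_\Lambda$ has a continuous right inverse.
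\end{prop}
\begin{proof}
Add a vertex $u_1$ with a loop labelled $(pI,p^{-1}I)$ and a vertex $u_2$ with a loop labelled $(p^{-1}I,pI)$. Add edges labelled by the identity from $u_1$ to $u_2$ and from $u_2$ to every old vertex. Walks which stay in a new loop are unbounded, so the existence of a bounded walk is not affected. Choose a power $\Delta>1$ of $p$ and a positive integer $q$ prime to $p$ such that $\Delta A$ is integral and $\|(qA)^{-1}\|\leq1/2$ for every label $A$.

{\em The correspondence.} For each vertex take a state $\TT=\RR^4/\ZZ^4$. For each edge with label $A$ take a transition $\TT$ with
\[
 \iota(x)=\Delta x,\qquad \pi(x)=q\Delta Ax .
\]
For each ordered pair of vertices take also a {\em reset} transition $\TT$ with $\iota$ constant and $\pi=\id$. The resets make the correspondence irreducible.

Each component $Y$ of $X_n$ covers a state by $\pi_n$. So $Y=\RR^4/\Omega$ for a subgroup $\Omega\subset\ZZ^4$ of finite index. Let $Y'$ be a component of $X_{n+1}$ which maps to $Y$. If its last coordinate lies in a reset, then $Y'\to Y$ is constant. If it lies in a transition with label $A$, then $Y'$ is the covering of this transition with lattice $\Delta^{-1}(\Omega\cap\Delta\ZZ^4)$. Hence its own lattice and its degree over $Y$ are
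\begin{equation}
\label{eq:lattice}
 \Omega'=qA(\Omega\cap\Delta\ZZ^4),\qquad \deg(Y'\to Y)=\pm[\Omega:\Omega\cap\Delta\ZZ^4].
\end{equation}
Such a $Y'$ exists for every edge leaving the state of $Y$. The index in \eqref{eq:lattice} is a power of $p$. Thus the degree is non-zero in $\FF$ exactly when $\Omega\subset\Delta\ZZ^4$, and then $\Omega'=qA\Omega$.

The space $H^4(X_n)$ has one basis vector for each component, and the pullback maps are given by the degrees. By K\"onig's lemma, the direct limit is non-zero if and only if some component is the start of an infinite chain of components with all degrees non-zero in $\FF$. Equivalently, there are a component with lattice $\Omega$ and an infinite walk from its state, with labels $A_1,A_2,\dots$, such that
\begin{equation}
\label{eq:survive}
 q^jA_j\cdots A_1\Omega\subset\Delta\ZZ^4\quad\text{for all } j\geq0 .
\end{equation}
Since $\Omega$ has finite index, \eqref{eq:survive} implies that the walk is bounded. Conversely, a bounded walk from an old vertex satisfies \eqref{eq:survive} as soon as $\Omega\subset p^e\ZZ^4$ for a large $e$. Such lattices occur at every old vertex. Indeed, start with the state $u_1$ and make $2e$ loops there. By \eqref{eq:lattice} and $\Omega'\subset\ZZ^4$, we reach a lattice contained in $p^{2e}\ZZ^2\times\ZZ^2$. After $e$ loops at $u_2$ the lattice lies in $p^e\ZZ^4$, and we pass to the required vertex. So the direct limit is non-zero if and only if a bounded walk exists.

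{\em The smooth model.} Let $D\subset\mathbb C$ be the unit disc. Forming a solid of revolution four times, we embed $\TT\times D$ semi-algebraically in $\RR^6$. Replace every state by a translate of it with the flat product metric, and every transition by $\TT\times D$ with the covering $\pi\times\id$. On the transition of an edge $E$ put
\[
 j(x,u):=\Bigl(\Delta x,\ z_E+\sum_{k=1}^4\delta^k\zeta_k+\delta^5u\Bigr),
\]
where $\zeta_k$ is the point of the unit circle corresponding to $x_k\in\RR/\ZZ$, and the $z_E$ are distinct rational points in $\inte D$. This is an immersion. If $\Delta x=\Delta x'$ and $k$ is the first index with $x_k\neq x_k'$, then $|\zeta_k-\zeta_k'|\geq4/\Delta$, and for small $\delta$ this term dominates the later ones. Hence, for a small rational $\delta$, these maps are embeddings with disjoint images, and $\|Dj\|\leq1/2+O(\delta)$. On the resets let $j$ be similarities of $\RR^6$ of small ratio, with images in disjoint balls away from the other images. Suitable rational parameters are found by search.

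This is a semi-algebraic smooth model. By Lemma~\ref{lem:homotopy}, applied to the projection $\TT\times D\to\TT$, it has the towers computed above. Proposition~\ref{prop:realize} provides $(f,Q)$, and $\check H^4(\Lambda)$ is the direct limit in question. Finally, the resets give a section of the covering $Q_1(f_0)\to Q$ in the proof of that proposition. By Proposition~\ref{prop:perturb}, the covering $Q_1(f)\to Q$ has a section too, and it maps $\Lambda$ into $\Lambda$.
\end{proof}

\begin{theorem}
\label{thm:betti}
Let $\FF$ have positive characteristic. The problem of deciding whether $\check H^4(\Lambda;\FF)=0$, for a given polynomial expanding system in $\RR^6$, is $\Pi^0_2$-complete.
\end{theorem}
\begin{proof}
Hardness follows from Theorem~\ref{thm:conway}(ii) and Propositions~\ref{prop:walk} and~\ref{prop:tori}. For the upper bound take the computable reconstruction of Section~\ref{sec:pers}. By Theorem~\ref{thm:limit}, we have $\check H^4(\Lambda)=0$ if and only if for every $n$ there is an $l$ such that $V^4_l\to V^4_n$ is zero.
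\end{proof}

\begin{cor}
\label{cor:estimator}
Consider a randomized algorithm which receives a polynomial expanding system in $\RR^6$ and an integer $n$, halts almost surely, and guesses whether $\check H^4(\Lambda;\FF)=0$. Then there is a system for which its probability of error exceeds $1/3$ for infinitely many $n$.
\end{cor}
\begin{proof}
Suppose not. Given $n$, run the algorithm on all finite sequences of coin tosses until one of the two answers has accumulated probability greater than $2/5$, and output that answer. This deterministic procedure terminates, and for each system it is correct for all large $n$. This contradicts $\Pi^0_2$-hardness.
\end{proof}

An algorithm which knows $f$ can generate $n$ samples with any computable noise. Hence no computable estimator of the Betti numbers of Morse sets converges in probability on all expanding systems in $\RR^6$.

\subsection{Invertible systems}
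The result does not depend on the non-invertibility of $f$. We pass to an automorphism by the usual H\'enon perturbation, compare \cite{HO95}. A {\em basic set} is a transitive, isolated, hyperbolic invariant set.

\begin{theorem}
\label{thm:henon}
From a Conway map $g$ one can compute a polynomial automorphism $\Phi$ of $\RR^{12}$ and a finite union of cubes whose invariant part $\Sigma$ lies in its interior and is a basic set, such that $\check H^4(\Sigma;\FF)=0$ if and only if $g$ halts at every positive integer. Consequently, Corollary~\ref{cor:estimator} holds for basic sets of polynomial automorphisms of $\RR^{12}$.
\end{theorem}
\begin{proof}
Take $(f,Q)$ from Propositions~\ref{prop:walk} and~\ref{prop:tori}, and let $\|\cdot\|_x$ be its semi-algebraic metric. Put $\Phi(x,y):=(f(x)+\varepsilon y,x)$. For $\varepsilon\neq0$ this is a polynomial automorphism. The invariant part of $Q\times Q$ is identified with the compact space
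\[
 \Sigma_\varepsilon:=\{(x_n)\in Q^{\ZZ}\mid x_{n+1}=f(x_n)+\varepsilon x_{n-1}\}.
\]
By (E1) and (E2) there are rational $\eta>0$ and $\lambda<1$ such that \eqref{eq:eta} holds and $\|u\|_x\leq\lambda\|Df(x)u\|_y$ for all $x,y\in Q$ with $|f(x)-y|\leq\eta$. They can be found by search. All bounds below are explicit in terms of $\eta$, $\lambda$, the size of $Q$, the second derivatives of $f$ and the constants comparing the metric with the Euclidean one. So a suitable rational $\varepsilon>0$ can be computed.

Let $|\varepsilon|,|\varepsilon'|\leq\varepsilon_0$ with $\varepsilon_0$ small, and let $x\in\Sigma_\varepsilon$. Then $\bar B(x_n,\eta)\subset Q$ for all $n$. By a Neumann series, the operator $(Ju)_n:=Df(x_n)u_n-u_{n+1}$ has a uniformly bounded inverse on $\ell^\infty$. For $|u|_\infty\leq\eta$, the condition $x+u\in\Sigma_{\varepsilon'}$ reads
\[
 (Ju)_n=\varepsilon x_{n-1}-\varepsilon'(x_{n-1}+u_{n-1})-\bigl(f(x_n+u_n)-f(x_n)-Df(x_n)u_n\bigr).
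\]
Fix a small $r>0$ and then a small $\varepsilon_0$. By the contraction principle this equation has exactly one solution with $|u|_\infty\leq r$. Hence the relation $|x-x'|_\infty\leq r$ is a bijection between $\Sigma_\varepsilon$ and $\Sigma_0$. It has a closed graph and commutes with the shift, so it is a conjugacy. The space $\Sigma_0$ is the inverse limit of $f|_\Lambda$. Thus it is transitive, and $\check H^4(\Sigma_0)$ is the direct limit of $\check H^4(\Lambda)$ under $f^*$. The right inverse in Proposition~\ref{prop:tori} makes $f^*$ injective. Therefore $\check H^4(\Sigma_\varepsilon)=0$ if and only if $\check H^4(\Lambda)=0$.

It remains to check hyperbolicity. A tangent orbit satisfies $u_{n+1}=Df(x_n)u_n+\varepsilon u_{n-1}$. The norms $c_n:=\|u_n\|_{x_n}$ obey $c_n/\lambda\leq c_{n+1}+C\varepsilon c_{n-1}$. Choose $\varepsilon$ with $C\varepsilon\leq\chi:=(1/\lambda-1)/2$. Then $c_{n-1}\leq c_n$ implies $c_{n+1}\geq(1+\chi)c_n$, and $c_{n+1}\leq c_n$ implies $c_{n-1}\geq2c_n$. These are the standard conditions for an unstable and a stable cone field.
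\end{proof}

\section{Examples}
\label{sec:ex}

We close with two small instances of the constructions. Both live in $\RR^3$ and violate the estimate $s(n)\leq n+\mathrm{const}$ which the proof of Theorem~\ref{thm:plane} gives for planar towers $H_1(Q_n)$.

\subsection{Division by two}
Let $m=2$, $R=\{2\}$ and $r_2=1/2$. This Conway map halts at $2^i$ after $i$ steps. The correspondence of Section~\ref{sec:long} consists of five gates and the probe. By Proposition~\ref{prop:life}, over every field the class $\xi_i$, defined at level $i+2$, survives to level $2i+2$ and vanishes at level $2i+3$.

\subsection{A correspondence of circles}
Take two states $u_1,u_2$ and four transitions, all equal to $\RR/\ZZ$. The maps $(\iota,\pi)$ are multiplications by $(1,2)$ from $u_1$ to $u_1$, by $(1,3)$ from $u_1$ to $u_2$, by $(2,3)$ from $u_2$ to $u_2$, and by $(0,1)$ from $u_2$ to $u_1$. As in Proposition~\ref{prop:tori}, this correspondence has a smooth model on two solid tori.

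After $n$ loops at $u_1$ and the passage to $u_2$ we obtain a component of $X_{n+1}$ which covers $u_2$ with degree $3\cdot2^n$. Each of the next $n$ loops at $u_2$ replaces a component by two homeomorphic copies and removes one factor $2$ from the covering degree. The following loop maps with degree two. So the fundamental class of this component vanishes at level $2n+2$ over $\ZZ/2$, and it survives forever over $\QQ$.

\begin{thebibliography}{99}

\bibitem{BM20} L. Bartholdi, I. Mitrofanov, The word and order problems for self-similar and automata groups, {\em Groups Geom. Dyn.} 14 (2020), 705--728.

\bibitem{BMMP20} B. Batko, K. Mischaikow, M. Mrozek, M. Przybylski, Conley index approach to sampled dynamics, {\em SIAM J. Appl. Dyn. Syst.} 19 (2020), 665--704.

\bibitem{Br05} M. Braverman, Hyperbolic Julia sets are poly-time computable, {\em Electron. Notes Theor. Comput. Sci.} 120 (2005), 17--30.

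\bibitem{CL07} F. Chazal, A. Lieutier, Stability and computation of topological invariants of solids in $\RR^n$, {\em Discrete Comput. Geom.} 37 (2007), 601--617.

\bibitem{CEH07} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Stability of persistence diagrams, {\em Discrete Comput. Geom.} 37 (2007), 103--120.

\bibitem{Co78} C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.

\bibitem{Co72} J.H. Conway, Unpredictable iterations, in {\em Proceedings of the 1972 Number Theory Conference}, Univ. of Colorado, Boulder, 1972, 49--52.

\bibitem{Co87} J.H. Conway, FRACTRAN: a simple universal programming language for arithmetic, in {\em Open Problems in Communication and Computation}, Springer, 1987, 4--26.

\bibitem{CB15} W. Crawley-Boevey, Decomposition of pointwise finite-dimensional persistence modules, {\em J. Algebra Appl.} 14 (2015), 1550066.

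\bibitem{DJKKLM} T.K. Dey, M. Juda, T. Kapela, J. Kubica, M. Lipi\'nski, M. Mrozek, Persistent homology of Morse decompositions in combinatorial dynamics, {\em SIAM J. Appl. Dyn. Syst.} 18 (2019), 510--530; arXiv:1801.06590.

\bibitem{Du93} S. Dube, Undecidable problems in fractal geometry, {\em Complex Systems} 7 (1993), 423--444.

\bibitem{EJM15} H. Edelsbrunner, G. Jab\l o\'nski, M. Mrozek, The persistent homology of a self-map, {\em Found. Comput. Math.} 15 (2015), 1213--1244.

\bibitem{EGH09} J. Endrullis, C. Grabmayer, D. Hendriks, Complexity of Fractran and productivity, in {\em Automated Deduction, CADE-22}, Springer, 2009; arXiv:0903.4366.

\bibitem{HO95} J.H. Hubbard, R.W. Oberste-Vorth, H\'enon mappings in the complex domain II: projective and inductive limits of polynomials, in {\em Real and Complex Dynamical Systems}, Kluwer, 1995, 89--132.

\bibitem{IS10} Y. Ishii, J. Smillie, Homotopy shadowing, {\em Amer. J. Math.} 132 (2010), 987--1029.

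\bibitem{JK14} T. Jolivet, J. Kari, Undecidable properties of self-affine sets and multi-tape automata, in {\em Mathematical Foundations of Computer Science 2014}, Springer, 2014.

\bibitem{KMV05} W.D. Kalies, K. Mischaikow, R.C.A.M. VanderVorst, An algorithmic approach to chain recurrence, {\em Found. Comput. Math.} 5 (2005), 409--449.

\bibitem{Ka09} M. Kambites, Formal languages and groups as memory, {\em Comm. Algebra} 37 (2009), 193--208.

\bibitem{Mc66} M.C. McCord, Singular homology groups and homotopy groups of finite topological spaces, {\em Duke Math. J.} 33 (1966), 465--474.

\bibitem{Mo91} C. Moore, Generalized shifts: unpredictability and undecidability in dynamical systems, {\em Nonlinearity} 4 (1991), 199--230.

\bibitem{Ne14} V. Nekrashevych, Combinatorial models of expanding dynamical systems, {\em Ergodic Theory Dynam. Systems} 34 (2014), 938--985.

\bibitem{Ro99} V. Robins, Towards computing homology from finite approximations, {\em Topology Proc.} 24 (1999), 503--532.

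\bibitem{Se80} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem{TW26} J. Thorpe, T. Wanner, Global dynamics via multivector fields on Lefschetz complexes, arXiv:2612.08978.

\bibitem{We05} S. Weinberger, {\em Computers, Rigidity, and Moduli}, Princeton Univ. Press, 2005.

\end{thebibliography}

\end{document}
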